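# Expanding solitons out of cones, from one linear estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schulze and Simon proved that a complete manifold with bounded non-negative curvature operator and Euclidean volume growth has an immortal Ricci flow, whose blow-downs are expanding gradient solitons coming out of the asymptotic cone. We give an elementary proof. Both the curvature bound $C/t$ and the soliton equation follow from one weighted $L^1$ estimate for a linear heat equation. The proof uses no Harnack inequality, ancient solutions, splitting theorem, heat kernel bounds, or structure theory of limit spaces.

## 1. Introduction

Manifolds are connected, without boundary, and of dimension $n\ge2$; the case $n=1$ is trivial. We write $R$ for scalar curvature, $\mathrm{Rm}\ge0$ for non-negative curvature operator, and
$$\mathrm{AVR}=\lim_{r\to\infty}r^{-n}\operatorname{vol}B(x,r).$$
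On a metric space, volume means Hausdorff measure $\mathcal H^n$.

**Theorem** (Schulze–Simon [SS, Theorem 1.2]). *Let $(M^n,h)$ be complete, with bounded curvature, $\mathrm{Rm}\ge0$ and $V:=\mathrm{AVR}(M,h)>0$. Let $(X,d_X,o)$ be its asymptotic cone.*

*(i) There is a Ricci flow $g(t)$, $t\in[0,\infty)$, with $g(0)=h$. It satisfies $\mathrm{Rm}\ge0$, $|\mathrm{Rm}|\le C(n,V)/t$ and $\mathrm{AVR}(g(t))=V$.*

*(ii) Let $p\in M$, let $c_i\to0$ be positive, and put $g_i(t)=c_i\,g(t/c_i)$. A subsequence of $(M,g_i(t),p)$ converges smoothly to a complete flow $(\tilde X,\tilde g(t),\tilde p)$, $t\in(0,\infty)$. Every such limit has the following properties.*

- *(a) $(\tilde X,\tilde g(t),\tilde p)\to(X,d_X,o)$ in the pointed Gromov–Hausdorff sense as $t\searrow0$, and $\tilde X$ is homeomorphic to $X$.*
- *(b) $\mathrm{AVR}(\tilde g(t))=\mathrm{AVR}(X)=V$ for all $t>0$.*
- *(c) The limit is an expanding gradient soliton with $\mathrm{Rm}\ge0$. That is, there are diffeomorphisms $\phi_t$ and a smooth function $f$ on $\tilde X$ with*
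$$\tilde g(t)=t\,\phi_t^*\tilde g(1),\qquad \mathrm{Ric}(\tilde g(1))+\tfrac12\tilde g(1)=\nabla^2f .$$

The soliton equation is misprinted in the statement in the preprint of [SS]. The form above is the one proved there.

### Previous proofs

The theorem has two main difficulties.

*The bound $C/t$.* In [SS] this is imported from Simon [Si]. It rests on a blow-up argument and on Perelman's theorem that non-flat ancient solutions with bounded $\mathrm{Rm}\ge0$ have zero AVR ([P, 11.4]; see also Ni [N]). Perelman's proof uses Hamilton's Harnack inequality, dimension reduction and the strong maximum principle. Cabezas-Rivas and Wilking [CW] extend the theorem to non-negative complex sectional curvature, and their curvature bound follows the same route.

*The soliton equation.* In [SS] this comes from the equality case of the Harnack inequality, for which an argument of Brendle [B] may be substituted. A flat factor is first split off and identified using results of Perelman and Kapovitch on Alexandrov spaces. The volume statements use theorems of Yokota and Cheeger–Colding.

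A second approach uses the obstruction tensor of Deruelle, Schulze and Simon [DSS],
$$E=g+2t\,\mathrm{Ric}-\nabla^2u,\qquad \partial_tu=\Delta u .$$
With it, Chan, Lee and Peachey [CLP] prove the soliton equation under the more general weakly PIC1 condition. They take the bound $C/t$ as input. They also use the Cheeger–Jiang–Naber regularisation of distance functions, the Gaussian heat kernel bounds of Bamler–Cabezas-Rivas–Wilking, and the Lee–Tam local maximum principle.

### What is new

We prove a weighted $L^1$ estimate for $E$ whose constant does not depend on any upper curvature bound (Proposition 5). It can therefore be used before the bound $C/t$ is known, and it resolves both difficulties.

- If $u$ starts as a strongly convex function, the estimate says that $2t\,\mathrm{Ric}\le\nabla^2u$ up to an exponentially small error. One integration by parts gives $R\le C/t$.
- If $u$ starts as $d^2/2$, then $E\ge0$, and the initial weighted integral of $\operatorname{tr}E$ tends to zero under blow-down. Hence $E=0$ in the limit.

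This removes all the deep inputs listed above, including Perelman's theorem, which becomes a corollary. The gain is in simplicity: [CW] and [CLP] treat more general curvature conditions.

Several ingredients have precedents, although we prove them here. Lemma 2 is a special case of Petrunin's estimate [Pet], which [CW] use to control volume as in Lemma 3. Hu [Hu] combines averaged Busemann functions with Gauss–Bonnet in dimensions four and five, and Ge, Li and Li [GLL] bound total scalar curvature by the Gauss–Bonnet integrand. Comparing eigenvalues of $E$ with the operator $\partial_t-\Delta-R$ follows [CLP]. The duality between this operator and $\partial_t+\Delta$ is also used in [CL].

## 2. Conventions and classical tools

The letters $c,C$ denote positive constants depending only on $n$ and $V$. They may change from line to line. Along a flow, $d_t$, $B_t$ and $\mu_t$ denote distance, balls and volume. For a locally Lipschitz function $w$, the inequality $\nabla^2w\ge\alpha g$ means that $(w\circ\sigma)''\ge\alpha\circ\sigma$ distributionally along every unit speed geodesic $\sigma$.

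We use the following standard facts.

**Comparison geometry** [CE]. Let $M$ be complete with $\sec\ge0$ and $\mathrm{AVR}\ge V>0$. Then $Vr^n\le\operatorname{vol}B(x,r)\le\omega_nr^n$, and $\exp_x$ has Jacobian at most $1$ up to the cut locus. Toponogov's theorem holds; in particular $\nabla^2d(x,\cdot)^2\le2g$. There is a convex $1$-Lipschitz function with compact sublevel sets, namely the supremum of the Busemann functions of the rays from a point. Also $|\mathrm{Rm}|\le C(n)R$.

**Mollification** [GW]. Let $w$ be $L$-Lipschitz with $\nabla^2w\ge\alpha g$ on an open set, where $\alpha$ is continuous. On compact subsets, its Riemannian mollifications $w_\delta$ are smooth for small $\delta$, and
$$w_\delta\to w,\qquad |\nabla w_\delta|\le L+o(1),\qquad \nabla^2w_\delta\ge(\alpha-o(1))g$$
uniformly. Consequently $\nabla w_\delta\to\nabla w$ almost everywhere. If $w$ is constant outside a compact set, so is $w_\delta$.

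**Chern–Gauss–Bonnet** (in the form of [BK, §7.3]). Let $\Sigma^{2m}$ be closed. Let $\lambda_a$ and $\xi_a$ be the eigenvalues and orthonormal eigenforms of its curvature operator. Then $\chi(\Sigma)$ is a positive dimensional constant times $\int_\Sigma P$, where
$$P=\sum_{a_1,\dots,a_m}\lambda_{a_1}\cdots\lambda_{a_m}\,|\xi_{a_1}\wedge\dots\wedge\xi_{a_m}|^2. \tag{1}$$

**Basic Ricci flow** [Sh, H, CLN, C+]. A complete metric of bounded curvature has a Ricci flow, which continues as long as the curvature stays bounded and which preserves $\mathrm{Rm}\ge0$. If $|\mathrm{Rm}|\le K$ on $[t-1/K,t]$, then $|\nabla^k\mathrm{Rm}|\le C(n,k)K^{1+k/2}$ at time $t$ (Shi's estimates). Complete pointed flows subconverge smoothly if their curvatures are uniformly bounded on compact time intervals and their unit balls have a uniform lower volume bound (Hamilton's compactness theorem). We also use standard linear parabolic theory, including the weak maximum principle for bounded functions and tensors.

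## 3. Two lemmas about a fixed metric

In this section $(M,g)$ is complete, with $\mathrm{Rm}\ge0$ and $\mathrm{AVR}\ge V$, and $x\in M$.

**Lemma 1.** *There is a $2$-Lipschitz function $\beta$ with compact sublevel sets such that $\beta(x)=0$ and $\nabla^2\beta\ge c\,e^{-d(x,\cdot)}g$.*

*Proof.* Let $\Phi(s)=\log(1+e^s)$, so that $0<\Phi'<1$ and $\Phi''(s)\ge\frac14e^{-|s|}$. Put $B=B(x,\rho)$ and define
$$F_\rho(y)=\frac1{\operatorname{vol}B}\int_B\Phi\big(d(x,q)-d(y,q)\big)\,dq .$$
This function is $1$-Lipschitz, and $F_\rho(x)=\log2$.

Let $\sigma$ be a unit speed geodesic in $B$. Write $y=\sigma(s)$ and $v=\sigma'(s)$. Let $\theta_q$ be the initial direction of the minimising geodesic from $y$ to $q$, which is unique for almost every $q$. For $q$ off $\sigma$, the function $\ell(s)=d(\sigma(s),q)$ satisfies $\ell''\le1/\ell$, and $\ell'=-\langle\theta_q,v\rangle$ almost everywhere. Hence
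$$(F_\rho\circ\sigma)''\ge\frac1{\operatorname{vol}B}\int_B\Big(\tfrac14e^{-d(x,y)}\langle\theta_q,v\rangle^2-\frac1{d(y,q)}\Big)dq .$$

Since $B\subset B(y,2\rho)$, polar coordinates at $y$ give
$$\int_B\frac{dq}{d(y,q)}\le C\rho^{n-1},\qquad \operatorname{vol}\{q\in B:|\langle\theta_q,v\rangle|\le\delta\}\le C\delta\rho^n .$$
As $\operatorname{vol}B\ge V\rho^n$, we can choose $\delta=\delta(n,V)$ so that the last set fills at most half of $B$. Thus $\nabla^2F_\rho\ge(ce^{-d(x,\cdot)}-C/\rho)g$ on $B$.

Take a locally uniform subsequential limit as $\rho\to\infty$. Add a convex $1$-Lipschitz function with compact sublevel sets, and subtract the value at $x$. The resulting function has compact sublevel sets because $F_\rho\ge0$. ∎

**Lemma 2.** *$\int_{B(x,r)}R\le Cr^{n-2}$ for all $r>0$.*

*Proof.* By scaling, take $r=1$. The set $\Omega=\{\beta<5\}$ is bounded and convex, and contains $B(x,1)$. Mollify $\beta$ to obtain $\bar\beta$ with $|\bar\beta-\beta|<\frac12$, $|\nabla\bar\beta|\le3$ and $\nabla^2\bar\beta>0$ on $\Omega$, and with $\nabla^2\bar\beta\ge cg$ on $B(x,1)$.

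Choose $k\in\{1,2\}$ so that $n+k-1=2m$ is even, and set
$$G(y,z)=\bar\beta(y)+|z|^2,\qquad \Sigma=\{G=4\}\subset\Omega\times\mathbb R^k .$$
The function $G$ has positive definite Hessian, $G(x,0)<4$, and $\{G\le4\}$ is compact. So its only critical point is a non-degenerate minimum, and $\Sigma$ is a $2m$-sphere.

The second fundamental form $\mathrm{II}=\nabla^2G/|\nabla G|$ of $\Sigma$ is positive. By the Gauss equation, the curvature operator $\mathcal R_\Sigma$ is the restriction of that of $M\times\mathbb R^k$ plus $\Lambda^2\mathrm{II}$. In particular $\mathcal R_\Sigma\ge0$, and so $P\ge0$.

Let $\Sigma'$ be the part of $\Sigma$ over $B(x,1)$. There $1\le|z|\le3$ and $\mathrm{II}\ge c$, so every $\lambda_a\ge c$. Bound $\lambda_{a_2},\dots,\lambda_{a_m}$ from below in (1). The remaining sum $\sum_{a_2,\dots,a_m}|\xi_{a_1}\wedge\dots\wedge\xi_{a_m}|^2$ is a positive dimensional constant, as one sees by summing instead over the orthonormal basis $e_i\wedge e_j$. Therefore $P\ge c\operatorname{tr}\mathcal R_\Sigma$ on $\Sigma'$.

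At $(y,z)\in\Sigma'$, each unit vector $v\in T_yM$ lifts to the vector
$$\hat v=\Big(v,\,-\frac{d\bar\beta(v)}{2|z|^2}\,z\Big)\in T\Sigma,\qquad|\hat v|\le C.$$
For orthonormal $v,w$, the Gauss equation gives
$$\sec(v,w)\le\langle\mathcal R_\Sigma(\hat v\wedge\hat w),\hat v\wedge\hat w\rangle\le C\operatorname{tr}\mathcal R_\Sigma .$$
Thus $R(y)\le CP(y,z)$. The projection $\Sigma'\to B(x,1)$ is $1$-Lipschitz, and its fibres are $(k-1)$-spheres of radius at least $1$. By the coarea formula and $\chi(\Sigma)=2$,
$$\int_{B(x,1)}R\le C\int_{\Sigma'}P\le C\int_\Sigma P\le C.\qquad∎$$

## 4. The linear estimate

**Lemma 3.** *Let $g(t)$, $t\in[0,T]$, be a complete Ricci flow with bounded curvature, $\mathrm{Rm}\ge0$ and $\mathrm{AVR}(g(0))\ge V$. Then $\mathrm{AVR}(g(t))\ge V$ for all $t$.*

*Proof.* The metrics are uniformly equivalent, so $\mathrm{AVR}(g(t))\ge V'$ on $[0,T]$ for some $V'>0$. Since $\mathrm{Ric}\ge0$, we have $B_0(x,r)\subset B_t(x,r)$. The equation $\partial_td\mu_t=-R\,d\mu_t$ and Lemma 2 give
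$$\mu_t(B_t(x,r))\ge\mu_t(B_0(x,r))\ge Vr^n-C(n,V')\,t\,r^{n-2}.$$
Divide by $r^n$ and let $r\to\infty$. ∎

Call a flow as in Lemma 3 *regular* if each $\nabla^k\mathrm{Rm}$ is also bounded. By Shi's estimates, this holds whenever we restart the flow at a positive time. These bounds never enter our constants.

On a regular flow, the linear heat equations below are solvable for Lipschitz data. The solutions have bounded gradient, and their higher derivatives are bounded away from the starting time. If the data are smooth and constant outside a compact set, the bounds hold up to the starting time.

If $\partial_t\psi=\pm\Delta\psi$, Bochner's formula gives
$$(\pm\partial_t-\Delta)|\nabla\psi|^2=-2|\nabla^2\psi|^2-(2\mp2)\,\mathrm{Ric}(\nabla\psi,\nabla\psi)\le0 .$$
So Lipschitz constants do not increase when we solve $\partial_t\psi=\Delta\psi$ forwards or $\partial_t\psi=-\Delta\psi$ backwards.

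**Lemma 4.** *On a regular flow on $[0,1]$, let $\psi$ be continuous, with $\partial_t\psi=\pm\Delta\psi$ and $|\nabla\psi|\le1$ for $0<t<1$. Then $|\psi(y,1)-\psi(y,0)|\le C$ for every $y$.*

*Proof.* The cutoff $\zeta=(1-d_t(y,\cdot))_+$ is Lipschitz in space and time, and $\partial_t\zeta\ge0$ because $\mathrm{Ric}\ge0$. Put
$$a(t)=\int\zeta\,d\mu_t\in[c,C],\qquad \bar\psi(t)=\frac1{a(t)}\int\psi\zeta\,d\mu_t .$$
Then $|\psi(y,t)-\bar\psi(t)|\le1$, and $|\psi-\bar\psi|\le2$ on the support of $\zeta$. For almost every $t$ we have $a'=\int(\partial_t\zeta-R\zeta)$ and
$$a\bar\psi'=\mp\int\langle\nabla\psi,\nabla\zeta\rangle+\int(\psi-\bar\psi)(\partial_t\zeta-R\zeta).$$
By Lemma 2,
$$c|\bar\psi'|\le C+2\int(\partial_t\zeta+R\zeta)=C+2a'+4\int R\zeta\le C+2a' .$$
Integrate over $[0,1]$. ∎

Apply Lemma 4 to the forward solution with $\psi(\cdot,0)=d_0(x,\cdot)$. This gives
$$d_0(x,y)\le\psi(y,1)-\psi(x,1)+C\le d_1(x,y)+C.$$
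After rescaling, every flow as in Lemma 3 therefore satisfies
$$d_t\le d_s\le d_t+C\sqrt{t-s}\qquad(0\le s\le t). \tag{2}$$
The case $s=0$ follows from the case $s>0$ by continuity.

**Proposition 5.** *On a regular flow, let $u$ be the bounded solution of $\partial_tu=\Delta u$ with $u(\cdot,0)$ smooth and constant outside a compact set. Put*
$$E=g+2t\,\mathrm{Ric}-\nabla^2u,$$
*and let $E^+$ be the positive part of the largest eigenvalue of $E$. If $E\ge0$ at time $0$, then $E\ge0$ at all times. In any case, for all $x$ and all $t>0$,*
$$\int E^+(\cdot,t)\,e^{-d_t(x,\cdot)/\sqrt t}\,d\mu_t\;\le\;C\int E^+(\cdot,0)\,e^{-d_0(x,\cdot)/\sqrt t}\,d\mu_0. \tag{3}$$

*Proof.* Let $\Delta_L$ be the Lichnerowicz Laplacian. Both $\mathrm{Ric}$ and $\nabla^2u$ solve $\partial_tS=\Delta_LS$ [CLN, Ch. 2]. Since $\Delta_Lg=0$ and $\partial_tg=-2\mathrm{Ric}$, so does $E$.

The inequality $(\partial_t-\Delta_L)S\ge0$ preserves $S\ge0$ for bounded symmetric tensors. Indeed, suppose $S\ge0$ is diagonal in an orthonormal basis, with $S_{11}=0$. Then
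$$(\Delta_LS-\Delta S)_{11}=2\sum_{j>1}\sec(e_1,e_j)S_{jj}\ge0,$$
which is the null-vector condition of the tensor maximum principle. This proves the first assertion.

Let $\eta\ge0$ be the bounded solution of $\partial_t\eta=\Delta\eta+R\eta$ with $\eta(\cdot,0)=E^+(\cdot,0)$. Since $\sec\ge0$ implies $2\mathrm{Ric}\le Rg$,
$$(\partial_t-\Delta_L)(\eta g-E)=\eta\,(Rg-2\mathrm{Ric})\ge0 .$$
Hence $E^+\le\eta$ at all times.

By scaling, it suffices to prove (3) at time $1$. Solve $\partial_t\psi=-\Delta\psi$ backwards from $\psi(\cdot,1)=d_1(x,\cdot)$. Then $|\nabla\psi|\le1$, and
$$\frac d{dt}\int\eta\,e^{-\psi}d\mu_t=\int\eta\,(\partial_t+\Delta)e^{-\psi}d\mu_t=\int\eta\,|\nabla\psi|^2e^{-\psi}d\mu_t\le\int\eta\,e^{-\psi}d\mu_t .$$
The integration by parts is justified because $e^{-\psi}$ decays exponentially, by Lemma 4 on subintervals, while volume grows polynomially. Finally, Lemma 4 and (2) give
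$$\psi(\cdot,0)\ge d_1(x,\cdot)-C\ge d_0(x,\cdot)-C .$$
Integrating the differential inequality over $[0,1]$ now gives (3). ∎

## 5. First application: the curvature bound

**Proposition 6.** *Every flow as in Lemma 3 satisfies $R\le C/t$.*

*Proof.* Let $A=\sup_{M\times[0,T]}tR$, which is finite. We may assume $A\ge1$. Choose $(x,t_0)$ with $t_0R(x,t_0)\ge A/2$. Shift and parabolically rescale so that $[t_0/2,t_0]$ becomes $[0,1]$. The new flow is regular, with $R\le A$ and $R(x,1)\ge A/4$. Shi's estimate gives $|\nabla R|\le CA^{3/2}$ at time $1$. Hence
$$R(\cdot,1)\ge A/8\quad\text{on }B_1(x,\rho),\qquad\text{where }\rho=cA^{-1/2}\le1. \tag{4}$$

Let $r>0$. Apply Lemma 1 to $\hat g=r^{-2}g(0)$, let $\hat d$ be the $\hat g$-distance from $x$, and put
$$w=\max\{\beta-(\hat d-1)_+^2,\,-3\}.$$
This function equals $\beta$ where $\hat d\le1$ and equals $-3$ where $\hat d\ge5$. It is $C$-Lipschitz for $\hat g$, and Hessian comparison gives $\nabla^2w\ge-4\hat g$. Mollify $w$ and multiply by $Cr^2$. We obtain a smooth function $u_0$, constant outside a compact set, such that with respect to $g(0)$
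$$|\nabla u_0|\le Cr\ \text{ and }\ \nabla^2u_0\ge-Cg(0)\ \text{ on }M,\qquad \nabla^2u_0\ge g(0)\ \text{ on }B_0(x,r/2).$$

Let $u$ be the heat solution starting from $u_0$, so that $|\nabla u|\le Cr$ at all times. The function $E^+(\cdot,0)$ is at most $C$ and vanishes on $B_0(x,r/2)$. By (3) and volume comparison,
$$\int_{B_1(x,1)}E^+\,d\mu_1\le Ce^{-r/4}.$$

Taking the trace of $E$ at time $1$ gives $2R\le\Delta u+nE^+$. Multiply by $(1-d_1(x,\cdot)/\rho)_+$, integrate by parts, and use (4):
$$cA\rho^n\le Cr\rho^{n-1}+Ce^{-r/4}.$$
Since $\rho=cA^{-1/2}$, the choice $r=A^{1/4}$ yields
$$A\le CA^{3/4}+CA^{n/2}e^{-A^{1/4}/4}\le CA^{3/4}+C .$$
Therefore $A\le C$. ∎

**Proof of (i).** Let $g(t)$ be the maximal flow from $h$ with curvature bounded on compact time intervals. It has $\mathrm{Rm}\ge0$. Proposition 6 gives $|\mathrm{Rm}|\le C/t$, so the flow exists for all time. By (2) and $\mu_t\le\mu_0$,
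$$\mu_t(B_t(p,r))\le\mu_0\big(B_0(p,r+C\sqrt t)\big). \tag{5}$$
Together with Lemma 3, this gives $\mathrm{AVR}(g(t))=V$. ∎

## 6. The limit comes out of the cone

The flows $g_i$ satisfy $\mathrm{Rm}\ge0$, $|\mathrm{Rm}|\le C/t$, $\mu_t(B_t(\cdot,r))\ge Vr^n$, and (2), all with the same constants. Hamilton's compactness theorem gives a convergent subsequence. Fix any limit $(\tilde X,\tilde g(t),\tilde p)$. It inherits these four properties at positive times.

**Proof of (a).** By (2), the distances $\tilde d_t$ increase uniformly, as $t\searrow0$, to a metric $\tilde d_0$ with
$$\tilde d_t\le\tilde d_0\le\tilde d_t+C\sqrt t. \tag{6}$$
The metric $\tilde d_0$ is continuous on $\tilde X\times\tilde X$, being a uniform limit, and it dominates $\tilde d_1$. So it induces the manifold topology, and its closed balls are compact.

For each $t>0$, the spaces $(M,g_i(t),p)$ converge to $(\tilde X,\tilde d_t,\tilde p)$. The distances of $g_i(t)$ and $c_ih$ differ by at most $C\sqrt t$. Letting $i\to\infty$ and then $t\to0$ shows that $(M,c_ih,p)\to(\tilde X,\tilde d_0,\tilde p)$. Hence $(\tilde X,\tilde d_0,\tilde p)$ is isometric to $(X,d_X,o)$. With (6), this proves (a). ∎

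**Proof of (b).** Apply (5) to $g_i$ and let $i\to\infty$:
$$Vr^n\le\tilde\mu_t(\tilde B_t(\tilde p,r))\le V(r+C\sqrt t)^n .$$
So $\mathrm{AVR}(\tilde g(t))=V$.

By (6), the Hausdorff measure of $\tilde d_0$ dominates $\tilde\mu_1$, and $B_X(o,r+C)\supset\tilde B_1(\tilde p,r)$. Thus $\mathrm{AVR}(X)\ge V$.

For the reverse inequality, recall the standard construction of $X$. Let $\mathcal C\subset T_pM$ be the cone of vectors $v$ for which $s\mapsto\exp_p(sv)$ is minimising on $[0,\infty)$. For $v,w\in\mathcal C$, the ratio $d_h(\exp_psv,\exp_psw)/s$ is non-increasing in $s$ by Toponogov's theorem. Its limit as $s\to\infty$ is a pseudometric on $\mathcal C$, whose metric quotient is $X$. Comparing with $s=1$ shows that $B_X(o,r)$ is a $1$-Lipschitz image of a subset of $B_h(p,r)$. Hence $\mathcal H^n(B_X(o,r))\le\operatorname{vol}B_h(p,r)$, and $\mathrm{AVR}(X)\le V$. ∎

## 7. Second application: the soliton equation

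**Proof of (c).** The shifted flows $\bar g_i(t)=g_i(t+c_i)$ are regular on every interval $[0,T]$ and have the same limit as $g_i$. Let $\rho_i$ be the distance from $p$, and $\nu_i$ the volume measure, of $\bar g_i(0)=c_ig(1)$. Since $\mathrm{AVR}(g(1))=V$,
$$\nu_i\{\rho_i<r\}\to Vr^n\quad\text{and}\quad\nu_i\{\rho_i<r\}\le\omega_nr^n\qquad\text{for every }r>0. \tag{7}$$

The function $v_i=\frac12\min(\rho_i,i)^2$ satisfies $\nabla^2v_i\le\bar g_i(0)$. Mollify it and multiply by a constant slightly less than $1$. This gives a smooth function $u_{i,0}$, constant outside a compact set, with
$$\nabla^2u_{i,0}\le\bar g_i(0),\qquad 0\le u_{i,0}\le v_i+1,\qquad\int|\nabla u_{i,0}-\nabla v_i|\,d\nu_i\le1/i .$$
Let $u_i$ be the heat solution along $\bar g_i$ starting from $u_{i,0}$, and let $E_i$ be the corresponding tensor. By Proposition 5, $E_i\ge0$ at all times. In particular $E_i^+\le\operatorname{tr}E_i$.

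Fix $t>0$. Integration by parts and (7) give
$$\begin{aligned}
\int E_i^+(\cdot,0)\,e^{-\rho_i/\sqrt t}\,d\nu_i&\le\int(n-\Delta u_{i,0})\,e^{-\rho_i/\sqrt t}\,d\nu_i\\
&=\int\Big(n-\frac{\rho_i}{\sqrt t}\,\mathbf 1_{\{\rho_i<i\}}\Big)e^{-\rho_i/\sqrt t}\,d\nu_i+o(1)\\
&\longrightarrow nVt^{n/2}\int_0^\infty(n-s)\,e^{-s}s^{n-1}\,ds=0 .
\end{aligned}$$
By (3) and $E_i\ge0$, it follows that $E_i(\cdot,t)\to0$ in $L^1$ on balls of any fixed radius about $p$.

The inequality $\operatorname{tr}E_i\ge0$ says that $\partial_tu_i=\Delta u_i\le n+2tR\le C$. Hence
$$0\le u_i\le\tfrac12\rho_i^2+1+Ct .$$
By (2), the $u_i$ are therefore uniformly bounded on compact subsets of $\tilde X\times(0,\infty)$, after pulling back by the maps that define the convergence. By interior parabolic estimates, a subsequence converges smoothly to a heat solution $u$ along $\tilde g$. Since $E_i\to0$,
$$\nabla^2u=\tilde g+2t\,\mathrm{Ric}\qquad\text{on }\tilde X\times(0,\infty). \tag{8}$$
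At $t=1$ this is the soliton equation, with $f=u(\cdot,1)/2$.

It remains to check self-similarity. The trace and divergence of (8) give
$$\nabla\Delta u=2t\nabla R,\qquad \nabla\Delta u+\mathrm{Ric}(\nabla u)=t\nabla R.$$
So the vector field $Y=\nabla u$ satisfies $\partial_tY=2\mathrm{Ric}(\nabla u)+\nabla\Delta u=0$. By (8) and the curvature bound, $Y$ grows at most linearly and is therefore complete. Let $\Psi_t$ be its flow at time $\frac12\log t$. Then
$$\partial_t\big(t^{-1}\Psi_t^*\tilde g(t)\big)=t^{-2}\,\Psi_t^*\big(\nabla^2u-\tilde g-2t\,\mathrm{Ric}\big)=0 .$$
Thus $\tilde g(t)=t\,\phi_t^*\tilde g(1)$ with $\phi_t=\Psi_t^{-1}$. This completes the proof of the Theorem. ∎

## 8. Two by-products

Two facts that are inputs to the original proof now follow from ours.

1. Since $\nabla^2f\ge\frac12\tilde g(1)$, the function $f$ is proper and its only critical point is a non-degenerate minimum. So $\tilde X$ is diffeomorphic to $\mathbb R^n$, and $X$ is homeomorphic to $\mathbb R^n$.

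2. Consider a complete ancient flow with bounded curvature, $\mathrm{Rm}\ge0$, and positive AVR at one time. Its AVR is positive at all times by uniform equivalence of the metrics on compact intervals, and constant by Lemma 3 and (5). Proposition 6 gives $R(\cdot,t)\le C/(t-s)$ for every $s<t$, so the flow is flat. This is Perelman's theorem [P, 11.4].
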